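\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Dirac--Hartree scattering for all power laws]{Scattering for Dirac--Hartree equations\\ with potentials of arbitrarily slow power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
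We consider the massive Dirac equation on $\R^d$, $d\ge2$, with a Hartree interaction whose kernel decays like $|x|^{-\gamma}$. For every $\gamma>0$ we prove that small localized solutions are global, decay at the linear rate, and scatter after a phase correction determined by a Hamilton--Jacobi equation. The same holds for data of any size that are already sufficiently dispersed. The long-range theory was previously restricted to the Coulomb exponent $\gamma=1$. For $\gamma>1$ we obtain linear scattering, which answers a question of Lee and Yang. For $\gamma\le\frac12$ the phases of the positive and negative energy parts drift apart without bound. The conclusion fails for the logarithmic kernel, so the range of exponents is optimal. The proof replaces the weighted norms of the free flow by a single operator, which compares the group velocity with the velocity field of a relativistic pressureless fluid.
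\end{abstract}

\maketitle

\section{Introduction}
We study the Dirac--Hartree equation
\begin{equation}\label{DH}
i\p_t\psi=H\psi+V\psi,\qquad V=K*|\psi|^2,\qquad H=\sum_{j=1}^d\alpha^jD_j+\beta,
\end{equation}
for a spinor $\psi:\R\times\R^d\to\C^M$, $d\ge2$. Here $D=-i\nabla$, and $\alpha^1,\dots,\alpha^d,\beta$ are anticommuting Hermitian matrices whose squares are the identity. The mass has been set to one. The kernel $K$ is real and locally integrable, is of class $C^2$ for $|x|\ge1$, and satisfies
\begin{equation}\label{K}
|\p^\nu K(x)|\le C|x|^{-\gamma-|\nu|}\qquad\text{for }|x|\ge1,\ |\nu|\le2,
\end{equation}
with some $\gamma>0$. No sign, symmetry or homogeneity is imposed. The main examples are the Riesz kernels $\lambda|x|^{-\gamma}$, $0<\gamma<d$. The equation describes relativistic particles in their own mean field, and it conserves the charge $\|\psi(t)\|_{L^2}^2$.

A free wave generates a Riesz potential of size $t^{-\gamma}$. One therefore expects linear scattering for $\gamma>1$ and a logarithmic phase correction for $\gamma=1$. For $\gamma<1$ the accumulated phase is a positive power of $t$. For $\gamma\le\frac12$ the displacement caused by this phase feeds back into the phase itself, and the number of divergent corrections tends to infinity as $\gamma\to0$. We treat all these regimes by one argument.

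\subsection{Previous Results}
We recall what is known for small data.

\smallskip\noindent(1) \emph{The Coulomb kernel.} For the Schr\"odinger--Hartree equation, modified scattering is due to Hayashi and Naumkin \cite{HN98}; other proofs are in \cite{KP,PX}. The semi-relativistic equation was treated by Pusateri \cite{Pu} for $d=3$ and by Kwon, Lee and Yang \cite{KLY} for $d=2$. For \eqref{DH}, the case $d=3$ is due to Cloos \cite{Cl} and to Cho, Kwon, Lee and Yang \cite{CKLY}. The case $d=2$ is the recent theorem of Lee and Yang \cite{LY}, which is our starting point.

\smallskip\noindent(2) \emph{Faster decay.} Linear scattering is known for Yukawa type interactions \cite{HT,Ya}. Hayashi, Naumkin and Ogawa \cite{HNO} proved it for the scalar semi-relativistic equation with $1<\gamma<2$ and $d\ge3$. For the Dirac equation with $1<\gamma<d$ and $d=2,3$ it is posed as an open problem in \cite[Section 1.4]{LY}.

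\smallskip\noindent(3) \emph{Slower decay.} The results we know of are nonrelativistic. Ginibre and Velo \cite{GV} constructed modified wave operators for $0<\gamma\le1$ and $d\ge3$. The forward problem was studied by Hayashi and Naumkin \cite{HN01}, and very recently by Huang and Xie \cite{HX1,HX2} for the Hartree equation and related kinetic models. The Schr\"odinger theory rests on Galilean invariance, which \eqref{DH} lacks. Equation \eqref{DH} is not Lorentz invariant either, and it couples two branches of the dispersion relation. We are not aware of a scattering theorem for \eqref{DH}, or for its semi-relativistic analogue, with any $\gamma<1$.

\subsection{Setup and Main Theorem}
For $\theta\in\{+,-\}$ let
\[
\Pi_\theta=\tfrac12\big(\mathrm{Id}+\theta\jp D^{-1}H\big),\qquad\psi_\theta=\Pi_\theta\psi,\qquad
\omega_\theta(\xi)=\theta\jp\xi,\qquad v_\theta=\nabla\omega_\theta .
\]
Then $H\Pi_\theta=\omega_\theta(D)\Pi_\theta$. The group velocity $v_\theta$ maps $\R^d$ onto the open unit ball, with inverse $p_\theta(y)=\theta y/\sqrt{1-|y|^2}$. We write
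\[
\sigma(r)=d\Big(\frac12-\frac1r\Big),\qquad q=\frac{2d}{d-2}\in(2,\infty],
\]
so that free waves decay like $t^{-\sigma(r)}$ in $L^r$, and $\sigma(q)=1$. Fix a radial $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. For $t\ge1$, the \emph{long-range part} of the potential is
\begin{equation}\label{VL}
V^L=K^L*\varrho,\qquad K^L=\big(1-\chi(x/\sqrt t)\big)K,\qquad\varrho=|\psi_+|^2+|\psi_-|^2 .
\end{equation}

\begin{thm}\label{main}
Let $d\ge2$, and let $K$ satisfy \eqref{K} for some $\gamma>0$. There are $n\in\mathbb N$ and $\delta,\kappa,c_0>0$ with the following property. Let $T\ge0$ and suppose that
\begin{equation}\label{data}
\|\psi_0\|_{H^n}+\|\jp x^2\psi_0\|_{L^2}\le\ve,\qquad\ve^2\le c_0\jp T^\delta .
\end{equation}
Then \eqref{DH} has a unique solution $\psi\in C([T,\infty);H^n)$ with $\psi(T)=e^{-iTH}\psi_0$. It satisfies $\|\psi(t)\|_{H^n}\les\ve$ and
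\begin{equation}\label{decay}
\|\psi(t)\|_{L^r}\le C_T\,\ve\jp t^{-\sigma(r)},\qquad2\le r\le q .
\end{equation}
Moreover, there are profiles $f_\theta\in\Pi_\theta L^2$ and real phases $\phi_\theta(t,x)$ such that, for $t\ge\max(T,1)$,
\begin{equation}\label{scat}
\big\|\psi_\theta(t)-e^{i\phi_\theta(t)}e^{-itH}f_\theta\big\|_{L^2}\les\ve t^{-\kappa},\qquad\|\nabla\phi_\theta(t)\|_{L^\infty}\le t^{-\kappa}.
\end{equation}
The phases vanish at $t=\max(T,1)$. In the region $|x|<t$, $|p_+(x/t)|<8t^\delta$, the function $S_\theta=\phi_\theta-\theta\sqrt{t^2-|x|^2}$ solves
\begin{equation}\label{eik}
\p_tS_\theta+\theta\jp{\nabla S_\theta}+V^L=0 .
\end{equation}
\end{thm}

The choice $T=0$ is the small data Cauchy problem. For Riesz kernels the phases can be described further.

\begin{cor}\label{riesz}
Let $K=\lambda|x|^{-\gamma}$ with $\lambda\in\R$ and $0<\gamma<d$, and let $\psi$ be as in Theorem \ref{main}. For $\gamma\le1$ put
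\[
W(y)=\frac{\lambda}{(2\pi)^d}\sum_\theta\int_{\R^d}|y-v_\theta(\xi)|^{-\gamma}|\widehat{f_\theta}(\xi)|^2\,d\xi .
\]
\begin{enumerate}[(i)]
\item If $\gamma>1$, then $e^{itH}\psi(t)$ converges in $H^s$ for every $s<n$.
\item If $\gamma=1$, then $\|\psi(t)-e^{-iW(x/t)\log t}e^{-itH}f'\|_{L^2}\to0$ for some $f'\in L^2$.
\item If $\gamma<1$, there is $\kappa'>0$ such that, for each $|y|<1$,
\begin{align*}
\phi_\pm(t,ty)&=-\frac{t^{1-\gamma}}{1-\gamma}\big(W(y)+O(t^{-\kappa'})\big),\\
\frac d{dt}(\phi_+-\phi_-)(t,ty)&=-\frac{t^{-2\gamma}}{(1-\gamma)^2}\Big(\sqrt{1-|y|^2}\,\big(|\nabla W|^2-(y\cdot\nabla W)^2\big)+O(t^{-\kappa'})\Big).
\end{align*}
In particular, if $\gamma\le\frac12$, then $\phi_+-\phi_-$ diverges on every such ray with $\nabla W(y)\ne0$.
\end{enumerate}
\end{cor}

The member $\gamma=0$ of the Riesz family is the logarithm. For it the theorem is false.

\begin{prop}\label{log}
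Let $K=\lambda\log|x|$ with $\lambda\ne0$. Let $\psi\in C([T,\infty);H^n)$ solve \eqref{DH}, with $\jp x^2\psi\in C([T,\infty);L^2)$ and $\sup_t\|\psi(t)\|_{H^1}<\infty$. Suppose that $\psi_\theta-e^{i\phi_\theta}e^{-itH}f_\theta\to0$ in $L^2$ for both signs, where $f_\theta\in\Pi_\theta L^2$, $\phi_\theta$ is real, and $\|\nabla\phi_\theta\|_{L^\infty}\to0$. Then $\psi=0$.
\end{prop}

\begin{rem}\rm
\begin{enumerate}
\item Every $\psi_0$ with finite norms satisfies \eqref{data} once $T$ is large. Taking $t=T$ in \eqref{scat} gives $\|f_++f_--\psi_0\|_{L^2}\les\ve T^{-\kappa}$. So the profiles that occur are dense in $L^2$.
\item For $d=2$, \eqref{decay} includes the optimal bound $\|\psi(t)\|_{L^\infty}\les\ve\jp t^{-1}$. With Corollary \ref{riesz}(ii), this recovers the decay and the $L^2$ asymptotics of \cite{LY}. We do not recover the weighted $L^\infty_\xi$ convergence proved there, and for $d\ge3$ we do not claim the optimal $L^\infty$ decay. The constants are not optimized.
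\item The proof also applies to $i\p_tw=\jp Dw+(K*|w|^2)w$. In that case only Case 1 of Section \ref{sec:null} occurs.
\end{enumerate}
\end{rem}

\subsection{Idea of Proof}
The arguments in \cite{Pu,CKLY,KLY,LY} control two powers of the operator $tv_\theta(D)-x$, which commutes with the free flow. They need this operator to grow very slowly on the solution. When $\gamma<1$, its first power already grows like $t^{1-\gamma}$. We use instead
\[
L_\theta=t\big(v_\theta(D)-u_\theta(t,x)\big),
\]
where $u_\theta$ is essentially the velocity field $v_\theta(\nabla S_\theta)$ of the classical flow generated by $V^L$. This field solves the relativistic pressureless Euler equation. As a result, all the divergent terms cancel at once in the equation for $L_\theta\psi_\theta$. Only one power of $L_\theta$ is needed. A comparison of functions of $v_\theta(D)$ with functions of $u_\theta$ bounds $(D-\nabla S_\theta)\psi_\theta$, and the diamagnetic inequality then gives decay and regularity of the density.

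The commutator with $L_\theta$ involves three derivatives of the potential, which threatens a loss of derivatives. We avoid it by feeding only the scales $|x|\gtrsim\sqrt t$ of the kernel into the classical flow. The remaining interactions are either resonant, and then obey a Leibniz rule for the covariant derivatives $D-\nabla S_\pm$, or they are removed by one normal form. Finally, $L_\theta\psi_\theta$ converges at a polynomial rate relative to a linear flow. This yields a small amount of extra regularity and with it the endpoint of \eqref{decay}.

Several ingredients come from earlier work. Hamilton--Jacobi phases are classical in long-range scattering \cite{DG,GV}. Regularizing the phase at the scale $\sqrt t$ is an idea from the Schr\"odinger theory; see \cite{HN01,HX1}. The quantity $\|L_\theta\psi_\theta\|_{L^2}^2$ is a modulated energy in the spirit of Brenier \cite{Br}; Salvi \cite{Sa} used a relativistic version for semiclassical limits. The spinorial null structure goes back to \cite{DFS}, the normal form method to \cite{Sh}, and we use the classification of signs from \cite{LY}.

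\subsection{Future Directions}
(1) \emph{General large data.} The kinetic energy of \eqref{DH} has no sign. Theorem \ref{main} does not decide whether every smooth solution is global, even for the Coulomb kernel.

\smallskip
(2) \emph{The final state problem.} We show that the profiles are dense, but not that every regular profile is attained.

\smallskip
(3) \emph{Other models.} The positive mass is used throughout. So is the null structure of the charge density, which matrix valued interactions do not have in general.

\subsection*{Organization of the paper}
Section 2 defines the phases and the solution space and collects the linear and trilinear estimates. Section 3 reduces Theorem \ref{main} to two propositions, which are proved in Sections 4 and 5. Section 5 also contains the proofs of Corollary \ref{riesz} and Proposition \ref{log}.

\subsection*{Notations}
\noindent$\bullet$ We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\|\cdot\|_r=\|\cdot\|_{L^r}$, $\tau_zf=f(\cdot-z)$ and $y=x/t$. The convolution kernel of $m(D)$ is $\check m$. The sign $\theta$ is omitted when it is fixed.

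\noindent$\bullet$ (Parameters) We set $\kappa=\frac18\min(\gamma,\frac12)$, so that \eqref{K} holds with $8\kappa$ in place of $\gamma$. We then choose, in this order, $\delta\ll\kappa$, an integer $k\gg1/\delta$, an integer $n\gg k^2$, and a small $\eta>0$. We put $R=t^\delta$.

\noindent$\bullet$ $A\les B$ means $A\le CB$, where $C$ may depend on the equation and on $\delta,k,n$, but not on $t,T,\eta$ or the solution. $A\lea B$ means $A\les t^{C'\delta}B$, where $C'$ depends \emph{only on $d$}. We take $\delta$ so small that $C'\delta<\kappa$ for the finitely many $C'$ that occur.

\section{Preliminaries}
From now on $t\ge T\ge1$. The case $T<1$ is reduced to this one in Section 3.

\subsection{Phases and solution space}
Let $\chi_t(y)=\chi(p_+(y)/8R)$ for $|y|<1$, and $\chi_t(y)=0$ otherwise. It equals one on
\[
\Omega=\{x:\ |y|<1,\ |p_+(y)|<8R\}.
\]
Define
\[
Q_\theta(t,y,\zeta)=\chi_t(y)\big[\omega_\theta(p_\theta(y)+\zeta)-\omega_\theta(p_\theta(y))-y\cdot\zeta\big].
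\]
This smooth function vanishes for $|y|\ge1$, and $|Q|\le|\zeta|^2$. Its derivatives of bounded order with respect to $(\log t,y,\zeta)$ are $\lea1$ for $|\zeta|\le1$. The phase $\phi_\theta$ is the solution of
\begin{equation}\label{HJ}
\p_t\phi+y\cdot\nabla\phi+Q(t,y,\nabla\phi)+V^L=0,\qquad\phi(T)=0 .
\end{equation}
On $\Omega$ this is \eqref{eik}, because $-\theta\sqrt{t^2-|x|^2}$ has gradient $p_\theta(y)$ and time derivative $-\omega_\theta(p_\theta(y))$. We set
\[
\zeta=\nabla\phi,\qquad u=y+Q_\zeta(t,y,\zeta),\qquad P=\chi_t(y)p(y)+\zeta,\qquad L=t(v(D)-u).
\]
On $\Omega$ we have $P=\nabla S$ and $u=v(P)$. Our norms are
\begin{align*}
\|\zeta\|_Z&=\|\zeta\|_\infty+t\|\nabla\zeta\|_\infty+t\|\nabla^2\zeta\|_d,\\
\|w\|_{X_\theta}&=\|L_\theta w\|_2+\|\jp yw\|_{H^k},\\
\|\psi\|_\Sigma&=\|\psi\|_{H^n}+\|\jp y\psi\|_{H^{2k}}+\|L_+\psi_+\|_2+\|L_-\psi_-\|_2 .
\end{align*}
In the variable $y$, the $Z$ norm is that of $W^{1,\infty}\cap\dot W^{2,d}$. We make the a priori assumption that $\psi$ and $\phi_\pm$ exist on an interval starting at $T$, and that on this interval
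\begin{equation}\label{apriori}
\|\psi\|_\Sigma\le\ve_1,\qquad\|\zeta_\pm\|_Z\le\eta t^{-3\kappa},\qquad\text{where }\ve_1^2\le\eta^2T^\delta .
\end{equation}
Thus $\ve_1^2\lea\eta^2$ and $\|\psi_\theta\|_{X_\theta}\les\ve_1$. Since $u-y=\chi_t(y)(v(p(y)+\zeta)-v(p(y)))$, we also get
\begin{equation}\label{fields}
|u-y|\le|\zeta|,\qquad\|t\nabla u-\mathrm{Id}\|_\infty+t\|\nabla^2u\|_d\lea\eta t^{-3\kappa},\qquad|P|+t|\nabla P|\lea1 .
\end{equation}
In particular $|\nabla u|\les1/t$, and $\|Lh\|_2\les t\|\jp yh\|_2$ for every $h$.

\subsection{Commutators and time decay}
Taylor's formula, inserted in $m(D)(fw)=\int\check m(z)\tau_z(fw)\,dz$, gives
\begin{align}
\|[m(D),f]w\|_r&\le\||z|\check m\|_1\|\nabla f\|_\infty\|w\|_r,\label{com1}\\
\big\|[m(D),f]w+i\nabla f\cdot(\nabla m)(D)w\big\|_2&\les\||z|^2\check m\|_1\|\nabla^2f\|_r\|w\|_s,\qquad\tfrac1r+\tfrac1s=\tfrac12 .\label{com2}
\end{align}
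The kernel of a symbol of negative order is integrable, with finite moments of all orders. So \eqref{com1} applies to symbols of order zero and \eqref{com2} to symbols of order one. Formulas involving singular kernels are justified by multiplying the symbol by $\chi(\xi/N)$ and letting $N\to\infty$.

\begin{lemma}\label{compare}
Let $1<r<\infty$ and $b\in C_c^\infty(B(0,2))$. Then
\begin{equation}\label{funct}
\|(b(v(D))-b(u))w\|_r\les_rt^{-1}\|b\|_*\big(\|Lw\|_r+\|w\|_r\big),
\end{equation}
where $\|\cdot\|_*$ is a $C^j$ norm with $j=j(d)$. Moreover,
\begin{equation}\label{transl}
\|(\tau_z-e^{-iz\cdot P})h\|_2\le|z|\|(D-P)h\|_2+|z|^2\|\nabla P\|_\infty\|h\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
For $\ell\in\R^d$,
\[
e^{i\ell\cdot v(D)}-e^{i\ell\cdot u}=i\int_0^1e^{i(1-s)\ell\cdot u}\,\ell\cdot(v(D)-u)\,e^{is\ell\cdot v(D)}\,ds .
\]
Move $v(D)-u$ to the right of $E=e^{is\ell\cdot v(D)}$. By Mikhlin's theorem and \eqref{com1}, the operators $E$ and $t[u,E]$ are bounded on $L^r$, with norms $\les\jp\ell^{C}$ and $C=C(d)$. Integration against $\widehat b(\ell)$ gives \eqref{funct}. The same identity with $(D,P,-z)$ in place of $(v(D),u,\ell)$ gives \eqref{transl}.
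\end{proof}

\begin{lemma}[Localization and decay]\label{loc}
Let $m$ be a fixed symbol whose order $a\ge0$ is bounded in terms of $d$. Let $g=\tau_zm(D)w$, and let $F(\xi)$ be either $\xi$ or $\nabla v(\xi)$. Then
\begin{align}
\|(F(D)-F(P))g\|_2+\|\jp y\one_{\Omega^c}g\|_2&\lea t^{-1}\jp z\|w\|_X,\label{loc1}\\
\|\jp yg\|_r&\lea t^{-\min(\sigma(r),1)}\jp z\|w\|_X,\qquad2\le r\le\infty .\label{loc2}
\end{align}
Conversely, for every $h$,
\begin{equation}\label{loc3}
\|Lh\|_2\lea t\|(D-P)h\|_2+t\|\jp y\one_{\Omega^c}h\|_2+\|h\|_2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\|\tau_zw\|_X\les\jp z\|w\|_X$, we may take $z=0$ and $\|w\|_X=1$. Let $g'=\chi(D/R)g$. Then $\|\jp y(g-g')\|_{H^1}\les R^{a+1-k}\le t^{-2}$, so it suffices to prove \eqref{loc1} for $g'$. By \eqref{com1}, $\|Lg'\|_2+\|g'\|_2\lea1$.

Define $b$ by $b(v(\xi))=\chi(\xi/2R)$, extended by zero. Then $\|b\|_*\lea1$ and $b(v(D))g'=g'$. If $b(u)\ne0$, then $|u|\le4R/\jp{4R}$. We have
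\[
\frac{8R}{\jp{8R}}-\frac{4R}{\jp{4R}}\gtrsim R^{-2}\qquad\text{and}\qquad|u-y|\le\eta t^{-3\kappa},
\]
so this forces $x\in\Omega$. Now \eqref{funct} gives $\|\one_{\Omega^c}g'\|_2\lea t^{-1}$, and the same bound holds for $v(D)g'$. The identity $yg'=v(D)g'-t^{-1}Lg'+(y-u)g'$ then bounds the second term of \eqref{loc1}.

Next take $b(v(\xi))=F(\xi)\chi(\xi/9R)$. Then $b(v(D))g'=F(D)g'$. Also $b(u)=F(P)$ on $\Omega$, and both functions are $\lea1$ everywhere. So \eqref{funct} and the bound on $\Omega^c$ complete the proof of \eqref{loc1}.

Since $P$ is real, $|\nabla|g||\le|(D-P)g|$. The Sobolev inequality and \eqref{loc1} give $\|g\|_r\lea t^{-\sigma(r)}$ when $\sigma(r)\le1-\delta$. For larger $r$, interpolate the last of these bounds with $\|g\|_{H^{k-a}}\les1$. This costs $t^{C/k}\le t^\delta$ and gives $\|g\|_r\lea t^{-1}$. The function $(1-\chi(y))\jp yg$ is $\lea t^{-1}$ in $L^2$ and bounded in $H^{k-a}$, so it is $\lea t^{-1}$ in every $L^r$, $r\ge2$. This proves \eqref{loc2}.

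Finally, integrate \eqref{transl} against $\check v(z)$ to get $\|(v(D)-v(P))h\|_2\les\|(D-P)h\|_2+\|\nabla P\|_\infty\|h\|_2$. The function $v(P)-u$ vanishes on $\Omega$ and is $O(\jp y)$, so \eqref{loc3} follows.
\end{proof}

\subsection{Multiplier estimates}
Put $K_0=\chi K$, $K_1=K-K_0$ and $K^S=K-K^L$. We call a kernel \emph{admissible} if it is a finite sum of kernels $G$, each of which satisfies
\[
t^{-\min(d/r,\,2)}\|G\|_r\les t^{-1-4\kappa}\qquad\text{for some }r\in[1,\infty].
\]
The following kernels are admissible.
\begin{itemize}
\item $\jp xK_0$ and $K_0$, with $r=1$.
\item Any kernel bounded by $C\jp x^{-1-8\kappa}$, with $d/r=1+4\kappa$. This covers $\nabla K_1$, $\nabla K^L$ and $\jp x\nabla^2K_1$.
\item $K^S$, because $\|K^S-K_0\|_{d/2}\les t^{1-4\kappa}$.
\end{itemize}

\begin{lemma}\label{tri}
Let $G$ be admissible. Suppose that $\|g\|_s+\|g'\|_s\lea\ve_1t^{-\min(\sigma(s),1)}$ for $2\le s\le\infty$. Then
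\[
\|G*(gg')\|_\infty\lea\ve_1^2t^{-1-4\kappa},\qquad\|g\,G*(g'h)\|_2\lea\ve_1^2t^{-1-4\kappa}\|h\|_2 .
\]
\end{lemma}
\begin{proof}
Choose $s$ with $2/s=1-1/r$, so that $\sigma(s)=d/2r$. The inequalities of Young and H\"older bound the two left sides by $\|G\|_r\|g\|_s\|g'\|_s$ and by $\|G\|_r\|g\|_s\|g'\|_s\|h\|_2$.
\end{proof}

Let $m(\xi_1,\xi_2,\xi_3)$ be smooth, with all derivatives of polynomial growth. We denote by $\cT[G,m](w_1,w_2,w_3)$ the expression $w_1\,G*(\overline{w_2}w_3)$ with the multiplier $m$ inserted, where $\xi_i$ is the frequency of $w_i$. Spinor indices are contracted with $m$ and are suppressed. The output frequency is $\xi=\xi_1-\xi_2+\xi_3$. Multiplying $m$ by $\xi_3-\xi_2=\xi-\xi_1$ has the same effect as replacing $G$ by $DG$.

If $a$ is large, the Fourier transform $\mu$ of $m\prod_i\jp{\xi_i}^{-a}$ satisfies $\jp z^6\mu\in L^1(\R^{3d})$. With the appropriate normalization,
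\begin{equation}\label{rep}
\cT[G,m](w_1,w_2,w_3)=\int\mu(z)\,g_1\,G*(\overline{g_2}g_3)\,dz,\qquad g_i=\tau_{z_i}\jp D^aw_i .
\end{equation}
Only finitely many symbols will occur, so $a$ is bounded in terms of $d$. When $w_i=\psi_{\theta_i}$, Lemma \ref{loc} applies to $g_i$. The resulting powers of $\jp z$ are absorbed by $\mu$, and we omit them. In particular, for admissible $G$,
\begin{equation}\label{size}
\|\jp y\cT[G,m](\psi_{\theta_1},\psi_{\theta_2},\psi_{\theta_3})\|_2\lea\ve_1^3t^{-1-4\kappa}.
\end{equation}

\subsection{Null structure}\label{sec:null}
Since $\Pi_\theta(\xi)\Pi_{-\theta}(\xi)=0$, we can write
\begin{equation}\label{null}
\Pi_\theta(\xi)\Pi_{-\theta}(\xi')=(\xi-\xi')\cdot b_\theta(\xi,\xi'),
\end{equation}
where $b_\theta$ is smooth with bounded derivatives. Let
\[
\cP_\theta=i\p_t-\omega_\theta(D)-V^L,\qquad\text{so that}\qquad\cP_\theta\psi_\theta=\Pi_\theta(V\psi)-V^L\psi_\theta .
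\]
Expand $\Pi_\theta(V\psi)$ into the eight terms $\Pi_\theta\big(\psi_{\theta_1}K*(\psi_{\theta_2}^\dagger\psi_{\theta_3})\big)$. By \eqref{null}, each of the conditions $\theta_1\ne\theta$ and $\theta_2\ne\theta_3$ puts one derivative on the kernel. Hence
\begin{equation}\label{split}
\cP_\theta\psi_\theta=\cN^1+\cN^2+\cN^3,
\end{equation}
where each $\cN^j$ is a finite sum of terms $\cT[G,m](\psi_{\theta_1},\psi_{\theta_2},\psi_{\theta_3})$ of the following kind.

\smallskip\noindent\textbf{Case 1:} $\theta_1=\theta$ and $\theta_2=\theta_3$. Here $\cN^1=\Pi_\theta((K^S*\varrho)\psi_\theta)+[\Pi_\theta,V^L]\psi_\theta$, so $G$ is $K^S$ or $\p_jK^L$.

\smallskip\noindent\textbf{Case 2:} the five patterns not listed in Cases 1 and 3. Here $G$ is $K_0$ or $\p_jK_1$.

\smallskip\noindent\textbf{Case 3:} $(\theta_1,\theta_2,\theta_3)=(-\theta,-\theta,\theta)$. Here $G$ is $K_0$ or $\p_j\p_lK_1$.

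\smallskip\noindent All these kernels are admissible. In Case 3, $|x|G$ is admissible as well.

\section{Proof of Theorem \ref{main}}
The theorem is a consequence of the next two propositions.

\begin{prop}[Weighted energy estimates]\label{energy}
Assume \eqref{data} and \eqref{apriori}. Then
\[
\|\zeta_\pm\|_Z\le C\eta^2t^{-3\kappa},\qquad\|\psi\|_\Sigma\le C\ve+C\eta\ve_1 .
\]
\end{prop}

\begin{prop}\label{asym}
Assume \eqref{data}, and that \eqref{apriori} holds on $[T,\infty)$ with $\ve_1\les\ve$. Then \eqref{decay} and \eqref{scat} hold.
\end{prop}

Since $K_0\in L^1$ and $K_1\in L^\infty$, the nonlinearity is locally Lipschitz on $H^n$. So \eqref{DH} is locally well posed, and a solution continues as long as its $H^n$ norm is bounded. The weights $x$ and $x^2$ are propagated because $[H,x_j]=-i\alpha^j$. If $T<1$ and $c_0$ is small, the solution reaches $t=1$, and $e^{iH}\psi(1)$ satisfies the first bound of \eqref{data} with $C\ve$ in place of $\ve$. We may therefore assume $T\ge1$.

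The potential $V^L$ has bounded derivatives up to order $n-d$. The method of characteristics solves \eqref{HJ} locally, and the solution continues as long as $\zeta$ and $\nabla\zeta$ are bounded. At $t=T$ we have $u=y$, and hence
\[
L_\theta\psi_\theta(T)=-e^{-iT\omega_\theta(D)}\,x\,\Pi_\theta\psi_0 .
\]
Interpolation in \eqref{data} gives $\|\jp x\psi_0\|_{H^{n/2}}\les\ve$. Therefore $\|\psi(T)\|_\Sigma\les\ve$.

Take $\ve_1=C_1\ve$ with $C_1$ large, then $\eta$ small, and finally $c_0$ so small that $\ve_1^2\le\eta^2T^\delta$. Proposition \ref{energy} improves both bounds in \eqref{apriori} by a factor of two. By continuity, $\psi$ and $\phi_\pm$ exist and satisfy \eqref{apriori} on $[T,\infty)$. Proposition \ref{asym} completes the proof. \qed

\section{Weighted energy estimates: Proof of Proposition \ref{energy}}

\subsection{The classical flow}
We have $\|\nabla^2K^L\|_{d/2}\les t^{-4\kappa}$ and $|\nabla\varrho|\le2\sum_\theta|\psi_\theta||(D-P_\theta)\psi_\theta|$. By Lemma \ref{loc},
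\[
\|\varrho\|_{q/2}+\|\nabla\varrho\|_{d/(d-1)}\lea\ve_1^2t^{-2}.
\]
Young's inequality gives $\|\nabla^2V^L\|_\infty+\|\nabla^3V^L\|_d\lea\ve_1^2t^{-2-4\kappa}$. Lemma \ref{tri} bounds $\nabla V^L$. Together,
\begin{equation}\label{VLb}
\|t\nabla V^L\|_Z\lea\ve_1^2t^{-4\kappa},\qquad\text{and so}\qquad\|t\nabla V^L\|_Z\les\eta^2t^{-3\kappa}.
\end{equation}

Let $\cD=t(\p_t+u\cdot\nabla_x)$. In the variables $(t,y)$ it reads $\cD=t\p_t+Q_\zeta\cdot\nabla_y$. Differentiating \eqref{HJ} gives
\begin{equation}\label{zeta}
\cD\zeta+\zeta=-Q_y-t\nabla_xV^L .
\end{equation}
Apply up to two $y$ derivatives to \eqref{zeta}. Recall that $Q$ vanishes to second order at $\zeta=0$. So each term coming from $Q$, other than the transport term, is at least quadratic in $(\zeta,\nabla_y\zeta,\nabla_y^2\zeta)$, at most linear in $\nabla_y^2\zeta$, and supported in $|y|\le1$. The divergence of the transport field is $\lea\|\zeta\|_Z$. The $L^\infty$ and $L^d$ estimates for transport equations give
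\[
t\frac d{dt}\|\zeta\|_Z+\|\zeta\|_Z\le CR^C\|\zeta\|_Z^2+C\|t\nabla V^L\|_Z\les\eta^2t^{-3\kappa}.
\]
Since $\zeta(T)=0$ and $3\kappa<1$, the first bound of Proposition \ref{energy} follows.

We also need the acceleration $A=\p_tu+u\cdot\nabla u$. From $\cD y=Q_\zeta$ we get
\[
tA=Q_\zeta+t\p_tQ_\zeta+Q_{\zeta y}Q_\zeta+Q_{\zeta\zeta}\cD\zeta .
\]
On $\Omega$, \eqref{eik} gives $\p_tP+u\cdot\nabla P=-\nabla V^L$. Hence
\begin{equation}\label{acc}
|A|\lea\eta t^{-1-3\kappa}\quad\text{everywhere},\qquad A+\nabla V^L\cdot(\nabla v)(P)=0\quad\text{on }\Omega .
\end{equation}

\subsection{Sobolev norms}
Let $|\nu|\le n$. The function $\p^\nu(V\psi)-(K_1*|\psi|^2)\p^\nu\psi$ is a sum of terms
\[
\p^{\nu_1}\psi\;G*(\overline{\p^{\nu_2}\psi}\,\p^{\nu_3}\psi),\qquad G\in\{K_0,\p_jK_1\},\quad\textstyle\sum_i|\nu_i|\le n .
\]
Take $r$ and $s$ as in the proof of Lemma \ref{tri}. Choose integers $n_i\ge|\nu_i|$ with sum $n$, and put $\frac1{s_i}=(1-\frac{n_i}n)\frac1s+\frac{n_i}{2n}$. Then $\frac1r+\sum_i\frac1{s_i}=\frac32$. By the Young and Gagliardo--Nirenberg inequalities, the $L^2$ norm of the term is bounded by
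\[
\|G\|_r\prod_i\|\psi\|_{W^{n_i,s_i}}\les\|G\|_r\|\psi\|_s^2\|\psi\|_{H^n}\lea\ve_1^3t^{-1-4\kappa}.
\]
Since $K_1*|\psi|^2$ is real, $\|\psi(t)\|_{H^n}\les\ve+\eta\ve_1$.

Next, $\nabla V=\nabla K_1*|\psi|^2+K_0*\nabla|\psi|^2$, so Lemma \ref{tri} gives $\|\nabla V\|_\infty\lea\ve_1^2t^{-1-4\kappa}$. Both $V$ and $V^L$ are $O(\ve_1^2)$ in $W^{n/2,\infty}$. Interpolation, which costs $t^{Ck/n}\le t^\delta$, yields
\[
\|\nabla V\|_{W^{2k,\infty}}+\|\nabla V^L\|_{W^{2k,\infty}}\les\eta^2t^{-1-3\kappa}.
\]
So the linear flows generated by $H+V$ and by $\omega(D)+V^L$ are uniformly bounded on $H^j$ for $j\le2k$. The commutator of $x$ with either generator is a bounded Fourier multiplier. By Duhamel's formula, a solution $w$ of either linear equation satisfies
\begin{equation}\label{weight}
\|\jp yw(t)\|_{H^j}\les\|\jp{x/t_0}w(t_0)\|_{H^j},\qquad T\le t_0\le t,\quad j\le2k .
\end{equation}
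In particular $\|\jp y\psi\|_{H^{2k}}\les\ve$.

\subsection{The commutator with $L$}
\begin{lemma}\label{key}
We have $\|[\cP,L]w\|_2\les\eta t^{-1-2\kappa}\|w\|_X$.
\end{lemma}
\begin{proof}
By definition,
\[
[\cP,L_j]=i(v_j(D)-u_j)-it\p_tu_j+t[\omega(D),u_j]+t[v_j(D),V^L].
\]
Expand the last two terms by \eqref{com2}. Writing $v_l(D)=u_l+t^{-1}L_l$, we obtain
\[
[\cP,L_j]=\frac it\sum_l(\delta_{jl}-t\p_lu_j)L_l-it\big(A_j+\nabla V^L\cdot(\nabla v_j)(D)\big)+\mathcal R_j,
\]
where
\[
\|\mathcal R_jw\|_2\les t\|\nabla^2u\|_d\|w\|_q+t\|\nabla^2V^L\|_\infty\|w\|_2 .
\]
By \eqref{fields}, \eqref{loc2} and \eqref{VLb}, the first and third terms contribute $\lea\eta t^{-1-3\kappa}\|w\|_X$. By \eqref{acc}, the middle term is $-it$ times
\[
\nabla V^L\cdot\big((\nabla v_j)(D)-(\nabla v_j)(P)\big)+\one_{\Omega^c}\big(A_j+\nabla V^L\cdot(\nabla v_j)(P)\big).
\]
Its coefficients are $\lea\eta t^{-1-3\kappa}$, and \eqref{loc1} gives the same bound for its contribution.
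\end{proof}

\subsection{The nonlinear terms}
We apply $L_\theta$ to \eqref{split}.

\subsubsection*{Estimates for Cases 1 and 3}
By \eqref{rep}, it suffices to consider $h=g_1\,G*(\overline{g_2}g_3)$. We use \eqref{loc3}. By \eqref{loc1} for $g_1$ and Lemma \ref{tri},
\[
t\|\jp y\one_{\Omega^c}h\|_2+\|h\|_2\lea\ve_1^3t^{-1-4\kappa}.
\]
Write $P_i=P_{\theta_i}$ and $g_i'=(D-P_i)g_i$. The Leibniz rule gives
\begin{align*}
(D-P_\theta)h={}&g_1'\,G*(\overline{g_2}g_3)+g_1\,G*\big(\overline{g_2}g_3'-\overline{g_2'}g_3\big)\\
&+g_1\Big[G*\big((P_3-P_2)\overline{g_2}g_3\big)-(P_\theta-P_1)\,G*(\overline{g_2}g_3)\Big].
\end{align*}
Since $\|g_i'\|_2\lea\ve_1t^{-1}$, Lemma \ref{tri} bounds the first line by $\lea\ve_1^3t^{-2-4\kappa}$ in $L^2$. In Case 1 the second line vanishes. In Case 3 both $P_3-P_2$ and $P_\theta-P_1$ equal $P_\theta-P_{-\theta}$. The second line is then a commutator, bounded pointwise by
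\[
\|\nabla(P_+-P_-)\|_\infty\,|g_1|\;(|x||G|)*(|g_2||g_3|).
\]
As $|x||G|$ is admissible and $|\nabla P_\pm|\lea t^{-1}$, it obeys the same bound. Therefore
\begin{equation}\label{res}
\|L(\cN^1+\cN^3)\|_2\lea\ve_1^3t^{-1-4\kappa}.
\end{equation}

\subsubsection*{Estimates for Case 2}
The resonance function is
\[
\Phi=\theta\jp\xi-\theta_1\jp{\xi_1}+\theta_2\jp{\xi_2}-\theta_3\jp{\xi_3}.
\]
In Case 2, at least three of its four terms have the same sign. The remaining frequency $\xi_*$ is a signed sum of the other three. So the triangle inequality in $\R^{d+1}$ gives
\[
|\Phi|\ge\sqrt{9+|\xi_*|^2}-\sqrt{1+|\xi_*|^2}\gtrsim\jp{\xi_*}^{-1}.
\]
Thus $m/\Phi$ is again smooth, with derivatives of polynomial growth. Let $B=B_\theta$ be obtained from $\cN^2$ by replacing each symbol $m$ by $m/\Phi$. The kernels $G$ in $B$ do not depend on time.

In the representation \eqref{rep} of $B$, the factor $G*(\overline{g_2}g_3)$ is $\lea\ve_1^2t^{-1-4\kappa}$ in $L^\infty$ and $O(\ve_1^2)$ in $W^{n/2,\infty}$. By interpolation, the first bound also holds in $W^{k,\infty}$. Since $\|\jp yg_1\|_{H^k}\les\ve_1$,
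\begin{equation}\label{B}
\|B\|_X\les t\|\jp yB\|_{H^k}\lea\ve_1^3t^{-4\kappa}.
\end{equation}

To compute $\cP B$, we write
\[
(i\p_t-\omega_{\theta_i}(D))g_i=V^Lg_i+E_i,
\]
where
\[
E_i=(\tau_{z_i}V^L-V^L)g_i+\tau_{z_i}\Big([\jp D^a,V^L]\psi_{\theta_i}+\jp D^a\cP_{\theta_i}\psi_{\theta_i}\Big).
\]
The commutator in this formula is a sum of terms $\cT[\p_jK^L,m']$. So \eqref{VLb}, \eqref{size} and \eqref{split} give $\|\jp yE_i\|_2\lea\ve_1^3t^{-1-4\kappa}$.

In $(i\p_t-\omega_\theta(D))B$, the dispersive terms add up to $-\cN^2$. The term $V^Lg_1$ produces $V^LB$. The terms $V^Lg_2$ and $V^Lg_3$ cancel each other, because $g_2$ is conjugated. Hence $\cP B+\cN^2$ is a finite sum of integrals
\[
\int\mu(z)\Big[E_1\,G*(\overline{g_2}g_3)+g_1\,G*\big(\overline{g_2}E_3-\overline{E_2}g_3\big)\Big]\,dz .
\]
Put the weight $\jp y$ on $E_1$ or on $g_1$, and apply Lemma \ref{tri} and \eqref{loc2}. This gives
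\begin{equation}\label{nonres}
\|L(\cP B+\cN^2)\|_2\les t\|\jp y(\cP B+\cN^2)\|_2\lea\ve_1^5t^{-1-8\kappa}.
\end{equation}

\subsubsection*{Conclusion}
Combining Lemma \ref{key} with \eqref{split} and \eqref{res}--\eqref{nonres}, we find
\begin{equation}\label{final}
\|\cP L(\psi_\theta+B)\|_2\les\eta\ve_1t^{-1-2\kappa},\qquad\|LB\|_2\les\eta\ve_1t^{-2\kappa}.
\end{equation}
The propagator $U(t,t_0)$ of $\cP$ is unitary on $L^2$. Therefore, for $T\le t_0\le t$,
\begin{equation}\label{Lconv}
\|L\psi_\theta(t)-U(t,t_0)L\psi_\theta(t_0)\|_2\les\eta\ve_1t_0^{-2\kappa}.
\end{equation}
Taking $t_0=T$ gives $\|L\psi_\theta(t)\|_2\les\ve+\eta\ve_1$. This finishes the proof of Proposition \ref{energy}. \qed

\section{Modified scattering: Proof of Proposition \ref{asym}}

\subsection{Proof of \eqref{scat}}
We have
\[
e^{i\phi}(i\p_t-\omega(D))(e^{-i\phi}\psi_\theta)=\cP\psi_\theta+(\p_t\phi+V^L)\psi_\theta-\mathcal C,
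\]
where
\[
\mathcal C=\int\check\omega(z)\big(e^{i(\phi(x)-\phi(x-z))}-1\big)\tau_z\psi_\theta\,dz .
\]
By \eqref{size} and \eqref{split}, $\|\cP\psi_\theta\|_2\les\ve t^{-1-2\kappa}$.

In $\mathcal C$, first replace $\phi(x)-\phi(x-z)$ by $z\cdot\zeta(x)$. Then replace $\tau_z$ by $e^{-iz\cdot P}$, using \eqref{transl} and \eqref{loc1}. Since $|z|^2\jp z\check\omega\in L^1$, the total error in $L^2$ is
\[
\lea\ve\big(\|\nabla\zeta\|_\infty+t^{-1}\|\zeta\|_\infty\big)\les\ve t^{-1-3\kappa}.
\]
After these replacements $\mathcal C$ becomes $(\omega(P-\zeta)-\omega(P))\psi_\theta$. By \eqref{HJ}, the function
\[
\p_t\phi+V^L+\omega(P)-\omega(P-\zeta)
\]
vanishes on $\Omega$ and is $O(\jp y|\zeta|)$ everywhere. Using \eqref{loc1} once more, we obtain
\[
\big\|\p_t\big(e^{it\omega(D)}e^{-i\phi}\psi_\theta\big)\big\|_2\les\ve t^{-1-2\kappa}.
\]
So $e^{it\omega(D)}e^{-i\phi}\psi_\theta$ converges in $L^2$, at the rate $\ve t^{-2\kappa}$, to some $f_\theta$. By \eqref{com1}, $\|[\Pi_\theta,e^{-i\phi}]\|_{L^2\to L^2}\les\|\zeta\|_\infty\to0$. Hence $f_\theta\in\Pi_\theta L^2$, and \eqref{scat} follows.

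\subsection{Proof of \eqref{decay}}
We now remove the factors $t^{C'\delta}$. Constants in this subsection may depend on $T$. Let $w=\sum_{N\ge1}w_N$ be the inhomogeneous Littlewood--Paley decomposition. Apply \eqref{funct} to $w_N$, with $b_N(v(\xi))=\xi\chi(\xi/2N)$. Since $b_N(u)$ is real,
\begin{equation}\label{dyadic}
\|\nabla|w_N|\|_r\le\|(D-b_N(u))w_N\|_r\les N^Ct^{-1}\big(\|Lw\|_r+\|w\|_r\big),\qquad C=C(d).
\end{equation}
Define $r_1$ by $\sigma(r_1)=\frac12$. Then $\|w_N\|_{r_1}\les\|w_N\|_2^{1/2}\|\nabla|w_N|\|_2^{1/2}$, and summing over $N$ gives
\begin{equation}\label{half}
\|w\|_{r_1}\les t^{-1/2}\|w\|_X .
\end{equation}
Moreover, Lemma \ref{key}, \eqref{weight} and Gronwall's inequality show that $U(t,t_0)$ is uniformly bounded from $X$ at time $t_0$ to $X$ at time $t$.

The second weight on the data gives $\|\jp x^2\psi(t)\|_2\les\ve t^2$, because $[H,x_jx_l]=O(|x|)$. Consequently
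\[
\|L\psi_\theta\|_{H^1}\les\ve t,\qquad\||x|L\psi_\theta\|_2\les\ve t^2 .
\]
Let $T_j=2^jT$ and $h_j=\chi(D/T_j^2)\chi(x/T_j^3)L\psi_\theta(T_j)$. At time $T_j$ we then have
\[
\|h_j-L\psi_\theta(T_j)\|_2\les\ve T_j^{-1},\qquad\|h_j\|_X\les\ve T_j^{2k+3}.
\]
Given $t\in[T_J,T_{J+1})$, set
\[
w^{-1}=0,\qquad w^j=U(t,T_j)h_j\quad(0\le j\le J),\qquad w^{J+1}=L\psi_\theta(t).
\]
By \eqref{Lconv} and \eqref{half}, for $0\le j\le J+1$,
\[
\|w^j-w^{j-1}\|_2\les\ve T_j^{-2\kappa},\qquad\|w^j-w^{j-1}\|_{r_1}\les\ve T_j^{2k+3}t^{-1/2}.
\]
For $w^{J+1}$ we used the embedding $H^1\subset L^{r_1}$ instead of \eqref{half}.

Take $\vartheta=\kappa/(2k+3)$, and define $r_2>2$ by $\sigma(r_2)=\vartheta/2$. Interpolating the two bounds gives a summable series in $j$. Together with \eqref{half} for $\psi_\theta$, this yields
\[
\|L\psi_\theta\|_{r_2}+\|\psi_\theta\|_{r_2}\les\ve t^{-\vartheta/2}.
\]
By \eqref{dyadic} and the Gagliardo--Nirenberg inequality,
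\[
\|\psi_{\theta,N}\|_q\les\|\psi_{\theta,N}\|_2^{\frac\vartheta{2+\vartheta}}\|\nabla|\psi_{\theta,N}|\|_{r_2}^{\frac2{2+\vartheta}}\les\ve N^{C-\frac{n\vartheta}{2+\vartheta}}\,t^{-1}.
\]
Since $n\gg k^2$, the sum over $N$ converges. This is \eqref{decay} for $r=q$. The other exponents follow by interpolation with $L^2$. \qed

\subsection{Proof of Corollary \ref{riesz}}
Constants may now depend on the solution, and $\kappa'>0$ may decrease from line to line.

Let $\gamma>1$, and choose $r$ with $1<d/r<\min(\gamma,2)$. Then $K_1\in L^r$, and \eqref{decay} and \eqref{loc2} give
\[
\|V\|_\infty\les\|\psi\|_\infty^2+t^{-d/r}\in L^1(dt).
\]
So $e^{itH}\psi$ converges in $L^2$. It is bounded in $H^n$, which proves (i).

Let $\gamma\le1$. Put $\varrho_t(y)=t^d\varrho(t,ty)$. Let $\varrho_\infty$ be the sum over $\theta$ of the images of $(2\pi)^{-d}|\widehat{f_\theta}|^2d\xi$ under $v_\theta$. For $b\in C_c^\infty(B(0,2))$, we use \eqref{funct} and \eqref{fields} to replace $b(y)$ by $b(v_\theta(D))$. We then commute with $e^{i\phi_\theta}$ by \eqref{com1} and apply \eqref{scat}. The result is
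\begin{equation}\label{weak}
\Big|\int b\,\varrho_t\,dy-\int b\,d\varrho_\infty\Big|\les t^{-\kappa}\|b\|_* .
\end{equation}
By \eqref{loc1}, the mass of $\varrho_t$ in $|y|\ge1$ is $O(t^{-1})$. By \eqref{decay}, $\varrho_t$ is bounded in $L^{q/2}$, and hence $\varrho_\infty\in L^{q/2}$.

Let $j\in\{0,1\}$ with $\gamma+j<2$. The part of $\nabla^j|y|^{-\gamma}$ in $|y|\le2h$ has $L^{d/2}$ norm $O(h^{2-\gamma-j})$. To the remaining smooth part we apply \eqref{weak}. Taking $h$ to be a small negative power of $t$, we get, uniformly in $y$,
\begin{equation}\label{limit}
t^{\gamma+j}(\nabla^jV^L)(t,ty)=\nabla^jW(y)+O(t^{-\kappa'}).
\end{equation}

Thus $|t\nabla V^L|\les t^{-\gamma}$ if $\gamma<1$. If $\gamma=1$, Young's inequality with $\nabla K^L\in L^{4d/7}$ gives $|t\nabla V^L|\les t^{-3/4}$. Integrate \eqref{zeta} along its characteristics, using $|Q_y|\les t^{-2\kappa}|\zeta|$. This gives $|\zeta|\les t^{-\gamma}$ and $|\zeta|\les t^{-3/4}$ in the two cases. By \eqref{HJ},
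\begin{equation}\label{ray}
\frac d{dt}\phi_\theta(t,ty)=-V^L(t,ty)-Q_\theta,\qquad|Q_\theta|\le|\zeta_\theta|^2 .
\end{equation}

If $\gamma=1$, then \eqref{limit} and \eqref{ray} show that $\phi_\theta(t,ty)+W(y)\log t$ converges uniformly to a bounded continuous function $\phi_\theta^\infty(y)$. For bounded continuous $b$ and $f\in L^2$, we have the standard limit
\begin{equation}\label{free}
\big(b(x/t)-b(v_\theta(D))\big)e^{-it\omega_\theta(D)}f\to0\quad\text{in }L^2 .
\end{equation}
So (ii) holds with $f'=\sum_\theta e^{i\phi_\theta^\infty(v_\theta(D))}f_\theta$.

If $\gamma<1$, then \eqref{limit} and \eqref{ray} give the first formula in (iii). At fixed $y$, \eqref{zeta} reads $t\p_t\zeta+\zeta=-t^{-\gamma}(\nabla W+O(t^{-\kappa'}))$. Hence
\[
\zeta_\pm=-\frac{t^{-\gamma}}{1-\gamma}\big(\nabla W+O(t^{-\kappa'})\big).
\]
For fixed $|y|<1$ and large $t$, Taylor's formula gives
\[
Q_\theta=\frac\theta2\sqrt{1-|y|^2}\,\big(|\zeta|^2-(y\cdot\zeta)^2\big)+O(|\zeta|^3).
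\]
Subtracting the two equations \eqref{ray} proves the second formula. \qed

\subsection{Proof of Proposition \ref{log}}
As before, $\|\jp x^2\psi\|_2\les t^2$, so $\jp y^2\psi_\theta$ is bounded in $L^2$. By \eqref{com1}, $e^{i\phi_\theta}$ commutes asymptotically with symbols of order zero. With \eqref{free}, it follows that
\begin{equation}\label{vel}
(y-v_\theta(D))\psi_\theta\to0\quad\text{in }L^2 .
\end{equation}
It also follows that $\int m|\widehat{\psi_\theta}|^2d\xi$ converges for every $m\in C_c^\infty$. Write $(\cdot,\cdot)$ for the $L^2$ inner product. By the $H^1$ bound, the limit
\[
E=\lim_{t\to\infty}\sum_\theta\big(\psi_\theta,v_\theta(D)\cdot D\psi_\theta\big)
\]
exists. Let $I(t)=\operatorname{Re}(x\psi,D\psi)$. By \eqref{vel}, $I(t)/t\to E$.

On the other hand, $x\cdot\nabla K=\lambda$, so the virial identity reads
\[
I'(t)=(\psi,\alpha\cdot D\psi)-\frac\lambda2\|\psi\|_2^4 .
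\]
Since $\Pi_\theta\alpha^j\Pi_\theta=v_{\theta,j}(D)\Pi_\theta$, the diagonal part of the first term tends to $E$. For the off-diagonal part, \eqref{vel} gives
\begin{align*}
2(\psi_+,\alpha\cdot D\psi_-)&=\sum_j\Big[\big(v_{+,j}(D)\psi_+,\alpha^j\jp D\psi_-\big)-\big(\jp D\psi_+,\alpha^jv_{-,j}(D)\psi_-\big)\Big]\\
&=\sum_j\big(\psi_+,\alpha^j[y_j,\jp D]\psi_-\big)+o(1),
\end{align*}
which tends to zero. Hence $I'(t)\to E-\frac\lambda2\|\psi\|_2^4$. Comparing the two limits gives $\psi=0$. \qed

\end{document}
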